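\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[labelfont=bf]{caption}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\Large\bf Scalar Triplet Dark Matter with\\[1mm] All Dimension-Six Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a real scalar triplet as thermal dark matter, with all its $d=6$
operators present at once. We obtain the relic density in closed form and, at
leading order, the full range of present-day annihilation rates that it allows.
Operators with fermions, previously found to be irrelevant, can raise the
thermal mass several-fold. If no operator couples to the isospin-two state of
the dark matter pair, the indirect signal cannot be tuned away: above about
6.5~TeV it always exceeds that of the renormalizable model at the same mass.
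The isospin-two channel is different. We prove a bound showing that it is
almost closed at low velocity, although it is efficient at freeze-out. With one
tuning at the 10\% level, this gives thermal solutions at 14--20~TeV whose
annihilation rate today is more than a thousand times smaller than for the
known solutions, and which lie beyond the projected reach of XLZD.
\end{abstract}

\section{Introduction}

A weakly interacting massive particle is a testable explanation of dark matter
(DM), because the annihilations that fix its abundance \cite{Planck} continue
in galaxies today. Gamma-ray telescopes search for them
\cite{HESS22,HESS26}, while direct detection experiments search for
scattering on nuclei \cite{LZ,XLZD}.

One of the simplest candidates is the neutral member of a real scalar triplet
$T$ \cite{MDM,CST}. With gauge interactions alone, its thermal mass is close to
2.5~TeV \cite{Bottaro}. Such minimal multiplets are under strong pressure. The
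fermionic triplet (wino) is reported to be excluded even for cored halos
\cite{Safdi}, and CTA is expected to test nearly all real multiplets, scalar or
fermionic \cite{Baumgart}.

Heavier particles in the dark sector can change these predictions, and
effective field theory describes their effect without reference to a model.
Operator bases up to $d=6$ were given in \cite{Criado}. Arbel\'aez, Gonz\'alez,
Hirsch, Neill and Restrepo \cite{AGHNR} studied the scalar triplet theory,
which they call TSMEFT, numerically and for one operator at a time. They found
that bosonic operators allow thermal masses above 10~TeV and that fermionic
operators hardly matter. They concluded that, for favourable halo profiles, CTA
should either find a signal or exclude the theory.

Here we treat all operators simultaneously and analytically. We confirm the
first of these findings, correct the second, and determine how far the third
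extends. The new results are the relic condition, eq.~(\ref{eq:relic}), a
bound on the Sommerfeld effect, eq.~(\ref{eq:theta}), and the resulting range
of indirect signals, eqs.~(\ref{eq:range})--(\ref{eq:dark}).

Several ingredients come from work on the wino. The decomposition of
Sommerfeld-corrected rates into isospin channels is standard
\cite{Hisano,CST,Mitridate}; ref.~\cite{Buttazzo} extends it to one loop for
fermions. Ciafaloni et al.\ \cite{Ciafaloni} showed that $W$ emission from the
initial state turns $p$-wave operators into $s$-wave ones. Higgs emission is
known to lift chiral suppression \cite{Bringmann}. Asadi et al.\ \cite{Asadi}
observed that a slow neutral pair evolves mainly into the attractive channel.
Our bound is a proof of this last effect, with explicit constants.

Section~\ref{sec:lag} lists the operators and section~\ref{sec:relic} gives the
relic density. Section~\ref{sec:det} deals with direct and indirect detection.
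The main results are in section~\ref{sec:res}, followed by our conclusions. The
appendix contains the derivations. All numbers we derive follow from the closed
formulas in the text.

\section{Triplet lagrangian and operators at $d=6$}\label{sec:lag}

The triplet $T^a$ is real and odd under a $Z_2$. With $T^2=T^aT^a$ and
$D_\mu T^a=\partial_\mu T^a+g\epsilon^{abc}W^b_\mu T^c$,
\begin{equation}
{\cal L}={\cal L}^{\rm SM}+\tfrac12(D_\mu T)^2-\tfrac12m^2T^2
+\tfrac12\lambda_{HT}H^\dagger H\,T^2-\tfrac14\lambda_TT^4
+\sum_i\frac{C_i}{\Lambda^2}{\cal O}_i .
\end{equation}
As in \cite{AGHNR}, the sum runs over operators containing $T$. We use
rescaled coefficients and the bilinears of isospin one and two,
\begin{equation}
c_i=\frac{m^2C_i}{g^2\Lambda^2},\qquad
J^a_\mu=\epsilon^{abc}T^bD_\mu T^c,\qquad
\Theta^{ab}=T^aT^b-\tfrac13\delta^{ab}T^2 .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{llc|llc}
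\hline
Name&Operator&$I$&Name&Operator&$I$\\
\hline\hline
${\cal O}_1$&$J^a_\mu\,\overline L\gamma^\mu\tau^aL$&1&
${\cal O}_7$&$T^2B_{\mu\nu}B^{\mu\nu}$&0\\
${\cal O}_2$&$J^a_\mu\,\overline Q\gamma^\mu\tau^aQ$&1&
${\cal O}_8$&$T^2W^a_{\mu\nu}W^{a\mu\nu}$&0\\
${\cal O}_3$&$\frac14\partial_\mu(T^2)\,\partial^\mu(H^\dagger H)$&0&
${\cal O}_8'$&$\Theta^{ab}W^a_{\mu\nu}W^{b\mu\nu}$&2\\
${\cal O}_3'$&$J^a_\mu(iH^\dagger\tau^aD^\mu H+{\rm h.c.})$&1&
${\cal O}_9$&$T^2G^A_{\mu\nu}G^{A\mu\nu}$&0\\
${\cal O}_4$&$T^2\,\overline LHe_R+{\rm h.c.}$&0&
${\cal O}_{10}$&$T^2(H^\dagger H)^2$&0\\
${\cal O}_5$&$T^2\,\overline QHd_R+{\rm h.c.}$&0&
${\cal O}_{10}'$&$\Theta^{ab}(H^\dagger\sigma^aH)(H^\dagger\sigma^bH)$&2\\
${\cal O}_6$&$T^2\,\overline Q\tilde Hu_R+{\rm h.c.}$&0&&&\\
\hline
\end{tabular}
\caption{Operators with two triplets, and the isospin $I$ of the pair. Here
$\tau^a=\sigma^a/2$. The four operators with field strengths have CP-odd
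partners, with one dual field strength and coefficient $\tilde c_i$.}
\label{tab:ops}
\end{table}

Table~\ref{tab:ops} is complete for operators with two triplets. Partial
integration and the equations of motion leave the classes $\phi^2X^2$,
$\phi^2\psi^2D$, $\phi^4D^2$, $\phi^3\psi^2$ and $\phi^6$ \cite{Warsaw,Criado}.
In these, the triplets enter through $T^2$, $J^a_\mu$ or $\Theta^{ab}$, and the
table pairs each with every standard model (SM) structure of the same isospin.
Operators with four or six triplets do not give $TT\to{\rm SM}$ at tree level.

The numbering follows \cite{AGHNR}. That paper has a single $TTWW$ operator,
which we identify with ${\cal O}_8$. It does not include ${\cal O}_8'$ or the
CP-odd partners. The isosinglet contractions of ${\cal O}_{1,2}$ are redundant,
since $T^aD_\mu T^a=\frac12\partial_\mu T^2$ and partial integration turns them
into ${\cal O}_{4,5,6}$ times Yukawa couplings.

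\section{Relic density}\label{sec:relic}

We take $m\gg m_W$ and allow one operator insertion per amplitude. Each
contribution to a rate is kept at the lowest order in the renormalizable
couplings and in the relative velocity $v$ at which it appears. This is what we
mean by leading order.

By Bose symmetry, pairs with $I=0,2$ annihilate in the $s$-wave and pairs with
$I=1$ in the $p$-wave. In units of $\sigma_*=2\pi\alpha_2^2/m^2$, appendices
\ref{app:two} and \ref{app:three} give
\begin{equation}\label{eq:rates}
\sigma_0v=4\sigma_*R_0,\qquad \sigma_2v=\sigma_*R_2,\qquad
\sigma_1v=\sigma_*\frac{N+2}{24}\,v^2,\qquad
R_I=X_I+\epsilon\,(N+n_I).
\end{equation}
The Wilson coefficients enter only through three non-negative numbers,
\begin{align}
X_0={}&|1-\xi_0|^2+48|c_7+i\tilde c_7|^2+384|c_9+i\tilde c_9|^2
+\frac32\Big(c_3+\frac{\lambda_{HT}}{2g^2}\Big)^2\nonumber\\
&+\frac{\|c_4\|^2+3\|c_5\|^2+3\|c_6\|^2}{2\pi^2}+\frac{3c_{10}^2}{64\pi^4},
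\label{eq:X0}\\
X_2={}&|1-\xi_2|^2+\frac{c_{10}'^{\,2}}{12\pi^4},\label{eq:X2}\\
N={}&\|1+4c_1\|^2+3\|1+4c_2\|^2+\tfrac12(1+4c_3')^2 .\label{eq:N}
\end{align}
Here $\xi_0=12(c_8+i\tilde c_8)$, $\xi_2=-8(c_8'+i\tilde c_8')$, and
$\|c\|^2=\tr c^\dagger c$ in flavour space. The pure gauge (PG) model has
$X_0=X_2=1$ and $N=25/2$. The constants are
\begin{equation}\label{eq:n}
\epsilon=\frac{\alpha_2}{36\pi},\qquad n_0=446-45\pi^2\simeq1.87,\qquad
n_2=1778-180\pi^2\simeq1.47 .
\end{equation}
The term $\epsilon N$ comes from the final states $Wf\bar f$ and
$WHH^\dagger$, and $\epsilon n_I$ comes from $WWW$. They form the leading rate
when $X_I=0$. The first also matters whenever $N$ is large.

There are two simple checks against \cite{AGHNR}. For the PG model the $T^0T^0$
rate, $(\sigma_0+2\sigma_2)v/3$, equals their $g^4/(4\pi m^2)$. Also, for
$m=2$~TeV and $\Lambda=15$~TeV one has $\xi_0=1$ at $C_8\simeq+2$, where they
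observe destructive interference.

The cross section that governs freeze-out is
$\sigma_{\rm eff}=\frac19\sum_I(2I+1){\cal S}_I\sigma_I$, with Sommerfeld
factors ${\cal S}_I$. Let $x$ be $m$ divided by the temperature, and define
$\overline A=x_f\int_{x_f}^\infty\langle A\rangle\,dx/x^2$. Then \cite{GS}
\begin{equation}
\Omega h^2=\frac{1.09\times10^9\,{\rm GeV}^{-1}\,x_f}
{g_*^{1/2}\,m_{\rm Pl}\;\overline{\sigma_{\rm eff}v}} .
\end{equation}
We use $\alpha_2=1/30$, $x_f=25$ and $g_*=106.75$. The condition
$\Omega h^2=0.12$ becomes
\begin{equation}\label{eq:relic}
\frac{m^2}{m_0^2}=w_0R_0+w_2R_2+w_1(N+2),\qquad m_0=1.97\ {\rm TeV},
\end{equation}
where $w_0=\frac49\overline{{\cal S}_0}$, $w_2=\frac59\overline{{\cal S}_2}$
and $w_1=\frac1{72}\overline{v^2{\cal S}_1}$. In the $SU(2)$-symmetric Coulomb
approximation, and without bound states, appendix~\ref{app:th} shows that
\begin{equation}\label{eq:w}
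1.15<w_0<1.35,\qquad 0.29<w_2<0.40,\qquad 2.12<10^3w_1<2.20 .
\end{equation}
The PG mass is then 2.4--2.6~TeV, in agreement with \cite{Bottaro}.

Equation~(\ref{eq:relic}) shows that fermionic operators are not chirally
suppressed. For ${\cal O}_{4,5,6}$ the final state $f\bar fH$ exceeds $f\bar f$
by the factor $m^2/(6\pi^2v_H^2)$, with $v_H=246$~GeV. This factor is 28 at
$m=10$~TeV. The operators ${\cal O}_{1,2}$ act through $p$-wave coannihilation,
which needs no fermion mass.

For example, take $\Lambda=15$~TeV and $C_i\le4\pi$, as in \cite{AGHNR}, where
fermionic operators leave the mass near its PG value. We find a thermal mass of
7~TeV for $C_2^{ij}\simeq10\,\delta^{ij}$, or for
$C_6^{ij}\simeq8\,\delta^{ij}$. The bosonic operator ${\cal O}_3$ needs
$C_3\simeq5$ for the same mass. The light-quark entries of $C_6$ are limited by
direct detection, but the top entry alone gives 10~TeV for $C_6^{33}\simeq11$.

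\section{Direct and indirect detection}\label{sec:det}

The spin-independent cross section of \cite{AGHNR} needs no new terms at tree
level. The operators ${\cal O}_{10}^{(\prime)}$ only shift the Higgs coupling
of $T^0$. The current operators, ${\cal O}_8'$ and the CP-odd operators do not
contribute. When only gauge loops contribute, XLZD is projected to reach
$m\simeq9.5$~TeV \cite{AGHNR}.

For indirect detection the Sommerfeld effect cannot be written as an overall
factor, because it depends strongly on the isospin. Define
\begin{equation}
y=m_Wr,\qquad \kappa=\frac{\alpha_2m}{m_W}=\frac{m}{2.41\ {\rm TeV}} .
\end{equation}
We use the leading-order potential of the $T^0T^0$--$T^+T^-$ system
\cite{Hisano,CST} and the radiative mass splitting,
$2\Delta=\alpha_2m_W(1-c_W)$ \cite{MDM}. Since ${\cal O}_{10}'$ would shift
$\Delta$, we set $c_{10}'=0$ from now on. In the basis $I=(0,2)$ the neutral
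pair is $(1,\sqrt2)/\sqrt3$ and the charged pair is $(\sqrt2,-1)/\sqrt3$. For
$v\to0$ the radial equation reads
\begin{equation}\label{eq:schr}
u''=\kappa\begin{pmatrix}-2Y+\frac23U&-\frac{\sqrt2}3U\\[1mm]
-\frac{\sqrt2}3U&Y+\frac13U\end{pmatrix}u,
\end{equation}
with
\begin{equation}
Y=\frac{e^{-y}}y,\qquad U=1-c_W+\frac{e^{-y}-s_W^2-c_W^2e^{-y/c_W}}y .
\end{equation}

Let $(\psi_0,\psi_2)=u'(0)$ be the wave function at the origin, and write
$S=3|\psi_0|^2$ and $\psi_2=\sqrt2\,\theta\,\psi_0$. Free particles have
$S=\theta=1$. The inclusive annihilation matrix is diagonal in isospin, up to
terms of order $m_W^2/m^2$ \cite{Buttazzo}. The rate today is therefore
$\sigma v=\frac23\sigma_*S\,(2R_0+\theta^2R_2)$. We normalize it to the PG model
at the same mass:
\begin{equation}\label{eq:rho}
\rho\equiv\frac{\sigma v}{(\sigma v)_{\rm PG}}=p_0R_0+p_2R_2,\qquad
p_2=1-p_0=\frac{\theta^2}{2+\theta^2} .
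\end{equation}
The factor $S$, which contains the Sommerfeld resonances, cancels in $\rho$.

In appendix~\ref{app:proof} we prove that $\psi_0\ne0$ and
\begin{equation}\label{eq:theta}
-\tfrac12\le\theta\le1\quad\text{for all }\kappa,\qquad\qquad
|\theta|\le\frac{1.35+0.11\,\kappa}{\kappa^{11/4}}\quad\text{for }\kappa\ge2 .
\end{equation}
This holds on and off the resonances. At $m=14$~TeV it says that the weight of
the $I=2$ channel, relative to $I=0$, is reduced by
$\theta^2<3\times10^{-4}$. At freeze-out the corresponding reduction is only
about a factor of five.

The proof is for $v\to0$. This limit is appropriate for the halo, because
$\theta$ is fixed by the solution that decays in the closed charged channel.
The kinetic energy at $v\sim10^{-3}$ is a few MeV, far below the threshold
$2\Delta\simeq0.3$~GeV. Capture into bound states by single-photon emission is
forbidden at these energies for $m\le20$~TeV (appendix~\ref{app:th}).

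\section{Results}\label{sec:res}

We now fix the mass and let the Wilson coefficients vary together. The numbers
$X_0$, $X_2$ and $N$ are independent, and each can take any non-negative value.
Equation~(\ref{eq:relic}) restricts them to the triangle
\begin{equation}
w_0X_0+w_2X_2+w_NN=\mu,\qquad w_N=w_1+\epsilon(w_0+w_2),\qquad
\mu=\frac{m^2}{m_0^2}-0.005 .
\end{equation}
The signal is $\rho=\rho_*+p_0X_0+p_2X_2+\epsilon N$, with
$\rho_*=\epsilon(p_0n_0+p_2n_2)$. It is linear, so its extrema lie at the
corners. At leading order, the thermal solutions therefore fill exactly the
interval
\begin{equation}\label{eq:range}
\min\Big\{\frac{p_0}{w_0},\frac{\epsilon}{w_N},\frac{p_2}{w_2}\Big\}
\le\frac{\rho-\rho_*}{\mu}\le
\max\Big\{\frac{p_0}{w_0},\frac{\epsilon}{w_N},\frac{p_2}{w_2}\Big\}.
\end{equation}
Restricting the size of the coefficients can only shorten this interval. In
particular, no choice removes the signal altogether, since
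$\rho\ge\epsilon n_2\simeq4\times10^{-4}$. We discuss the three corners in turn
and collect numbers in table~\ref{tab:res}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
$m$ [TeV]&7&13.8&20\\
\hline\hline
One $I=0$ operator&$\simeq10$&$\simeq39$&$\simeq82$\\
Any combination without $I=2$ operators&$\ge1.2$&$\ge4.8$&$\ge10$\\
${\cal O}_8'$ together with $c_8=1/12$&$\le0.18$&$\le0.028$&$\le0.013$\\
\hline
\end{tabular}
\caption{The present-day rate $\rho$ for parameters that reproduce the relic
density.}
\label{tab:res}
\end{table}

The first corner corresponds to the $I=0$ operators, which give the
high-mass solutions of \cite{AGHNR}. There $p_0\simeq1$ and
$\rho\simeq0.8\,m^2/m_0^2$. At large mass these solutions have the
\emph{largest} rate that the relic density permits.

The second corner is $p$-wave coannihilation. One might expect it to give no
signal today, but $W$ emission ties it to an $s$-wave rate, with
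$\epsilon/w_N>0.108$. Equation~(\ref{eq:theta}) gives $p_0\ge2/3$, so
$p_0/w_0>0.49$. Without $I=2$ operators we have $X_2=1$, and hence
\begin{equation}\label{eq:floor}
\rho\ \ge\ 0.1\,\Big(\frac{m^2}{m_0^2}-0.41\Big).
\end{equation}
This holds for every combination of the remaining operators, with arbitrary
phases, flavour structure, $\lambda_{HT}$ and cancellations. For
$m\ge6.5$~TeV the rate is always above the PG one. In this sense the testability
found in \cite{AGHNR} survives when their operators are combined, although the
rate can be about eight times lower than for a single bosonic operator.

The third corner changes the picture. Set $c_8=1/12$, so that $X_0=0$, fix
$c_8'$ by the relic density, and put $\lambda_{HT}$ and all other coefficients
to zero. Then $N=25/2$, $X_2\le m^2/(w_2m_0^2)$ and $p_2\le\theta^2/2$. With
$m/m_0=1.225\,\kappa$, eqs.~(\ref{eq:w}) and (\ref{eq:theta}) give
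\begin{equation}\label{eq:dark}
\rho\ \le\ 0.0043+2.6\,\frac{(1.35+0.11\,\kappa)^2}{\kappa^{7/2}}
\qquad(\kappa\ge2).
\end{equation}
The right-hand side decreases with the mass. Between 14 and 20~TeV the rate is
below 3\% of the PG rate, and more than a thousand times below that of the
$I=0$ solutions. These masses are also beyond the projected reach of XLZD.

The tuning is mild, since a 10\% change of $c_8$ adds only $0.01$ to $\rho$.
The coefficients are no larger than those considered in \cite{AGHNR}. For
$m=13.8$~TeV and $\Lambda=40$~TeV one needs $C_8\simeq0.29$ and $C_8'\simeq5$.

Finally, we compare with the line search. For the $TTWW$ operators, projecting
the amplitude of appendix~\ref{app:two} on $W^3W^3$ gives
\begin{equation}
(\sigma v)_{\gamma\gamma+\gamma Z/2}
=\tfrac49\,s_W^2\,\sigma_*S\,\big|1-\xi_0-\theta(1-\xi_2)\big|^2 ,
\end{equation}
up to electroweak logarithms, which are of order one \cite{Baumgart}. At
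13.8~TeV, H.E.S.S.\ quotes the limit $5.8\times10^{-27}\,{\rm cm^3/s}$ for an
Einasto profile \cite{HESS26}. At this mass the thermal solution with
${\cal O}_8$ alone gives at least $1.5\times10^{-27}S\ {\rm cm^3/s}$. It was
found to be allowed in \cite{AGHNR}, but it exceeds the new limit once $S>4$.
The solution of eq.~(\ref{eq:dark}) gives at most
$2\times10^{-30}S\ {\rm cm^3/s}$. It satisfies the limit for $S<2900$. For
$S<290$ it would also escape the tenfold improvement expected from CTA
\cite{Rinchiuso}. The factor $S$ is the same as for the wino, for which
eq.~(\ref{eq:schr}) has been solved numerically \cite{Hisano,Rinchiuso}. We
have not bounded it here.

\section{Conclusions}

At $d=6$, the relic density and the present-day annihilation rate of the scalar
triplet depend on only three combinations of Wilson coefficients, one for each
isospin of the DM pair. We have calculated them, including the multi-body final
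states that make fermionic operators important, and obtained the full range of
the indirect signal for a thermal triplet.

Operators with $I=0$ give the largest signal. Operators with $I=1$ can lower it
by about a factor of eight. The $I=2$ operator ${\cal O}_8'$ sets the relic
density through a channel that is almost closed in the halo. Together with
${\cal O}_8$, it lowers the signal by more than three orders of magnitude. An
exclusion of all the solutions found in \cite{AGHNR} would therefore not
exclude TSMEFT.

Our results have some limitations. Equation~(\ref{eq:theta}) is a rigorous
statement about eq.~(\ref{eq:schr}), while the rates hold at leading order and
the numbers in eq.~(\ref{eq:w}) use the Coulomb approximation. The ratio $\rho$
refers to the inclusive rate, so exclusion contours would also need the photon
spectra, the factor $S$ and a halo profile. Operators with field strengths arise
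only at loop level in weakly coupled models. Coefficients of order one thus
suggest a strongly coupled dark sector, and we have not constructed one.

\appendix
\section{Appendix}

\subsection{Leading annihilation rates}\label{app:two}

We describe the pair by a normalized tensor $\chi^{ab}$. It equals
$\delta^{ab}/\sqrt3$ for $I=0$, is antisymmetric for $I=1$, and is symmetric and
traceless for $I=2$. The rate is
$\sigma_Iv=(4m^2)^{-1}\int d\Phi\sum|{\cal M}|^2$. The massless phase-space
volumes, at $s=4m^2$, are
\begin{equation}
\Phi_2=\frac1{8\pi},\qquad\Phi_3=\frac{s}{256\pi^3},\qquad
\Phi_4=\frac{s^2}{24576\pi^5} .
\end{equation}

\paragraph{Gauge bosons.}
Put both triplets at rest and choose polarizations with $\varepsilon^0=0$. The
emission of a single external $W$ from an incoming triplet is proportional to
$(2p-k)\cdot\varepsilon=0$. For the final states $WW$, $WWW$, $Wf\bar f$ and
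$WHH^\dagger$, every tree diagram with a triplet propagator contains such a
vertex. Vertices proportional to $p_1-p_2$ vanish as well. Only contact
vertices remain, in which $T^aT^b\to2\chi^{ab}$. For real $\xi_I$, those with a
$W$ field are
\begin{equation}\label{eq:contact}
g^2\,\Pi^{ab}\Big[W^a_\mu W^{b\mu}+\frac{\xi_I}{4m^2}W^a_{\mu\nu}W^{b\mu\nu}
+\frac{2g}{m^2}\,W^a_\mu\sum_fc_f\,j_f^{b\mu}\Big],\qquad
\Pi^{ab}=\delta^{ab}\tr\chi-\chi^{ab} .
\end{equation}
Here $j_f$ are the SM isospin currents and $c_f=c_1,c_2,c_3'$. One has
$\tr\Pi^2=4$ for $I=0$ and $\tr\Pi^2=1$ for $I=2$.

With $k_1\cdot k_2=2m^2$, the $WW$ amplitude is
$2g^2\Pi^{ab}(1-\xi_I)\,\varepsilon_1\cdot\varepsilon_2$. It is non-zero only
for equal helicities, and the CP-odd operator adds opposite imaginary parts to
the two helicity states. Hence $\sigma_Iv=\sigma_*\tr\Pi^2\,|1-\xi_I|^2$. The
operators ${\cal O}_7$ and ${\cal O}_9$ have no gauge term, and they produce 1
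and 8 species instead of 3. This gives the factors $144/3$ and $144\cdot8/3$ in
eq.~(\ref{eq:X0}).

\paragraph{Other $s$-wave channels.}
Write $k_i=C_i/\Lambda^2$. For $I=0$ one has $T^2\to2\sqrt3$.

The $HH^\dagger$ amplitude is $2\sqrt3\,(\lambda_{HT}/2+m^2k_3)$ for each of
the two components, so $\sigma_0v=3(\lambda_{HT}/2+m^2k_3)^2/(4\pi m^2)$.

For ${\cal O}_{4,5,6}$, $|{\cal M}|^2=12|k|^2s_{f\bar f}$, and $s_{f\bar f}$
averages to $s/3$. Each flavour entry has $4N_c$ final states, counting doublet
components and conjugates. Thus $\sigma_0v=N_c|k|^2m^2/(4\pi^3)$. The two-body
rate, with $H$ replaced by its expectation value, is $3N_c|k|^2v_H^2/(2\pi)$.

For ${\cal O}_{10}$, the sum over final states of $(H^\dagger H)^2$, with
symmetry factors, is 12. This gives $\sigma_0v=3k_{10}^2m^2/(128\pi^5)$. For
${\cal O}_{10}'$, the doubly charged state leaves the operator
$4k_{10}'(H_1^*H_2)^2$, whose sum is $64k_{10}'^{\,2}$. This gives
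$\sigma_2v=k_{10}'^{\,2}m^2/(96\pi^5)$. Dividing by $4\sigma_*$ or $\sigma_*$
yields eqs.~(\ref{eq:X0}) and (\ref{eq:X2}).

\paragraph{The $p$-wave.}
The matrix element of $J_\mu^a$ is $\sqrt2(p_1-p_2)_\mu$ up to a phase, with
$|\vec p_1-\vec p_2|=mv$. It couples to $j_f$ with strength
$g^2/s+k_f=g^2(1+4c_f)/(4m^2)$. For one Weyl doublet,
\begin{equation}\label{eq:spec}
\int d\Phi_2\sum j^a_\mu j^{b*}_\nu
=\frac{\delta^{ab}}{24\pi}\,(q_\mu q_\nu-q^2g_{\mu\nu}),
\end{equation}
and the Higgs doublet gives half of this. The result is $\sigma_*v^2N/24$.

The gauge amplitude for $TT\to WW$ equals the scalar QED amplitude times
$\frac12\{t^a,t^b\}\pm\frac v4\cos\vartheta\,[t^a,t^b]$ \cite{GHL}, where $t^a$
are the triplet generators. For $I=1$ this replaces $\Pi$ by
$\pm\frac v2\cos\vartheta\,\chi$ and gives $\sigma_*v^2/12$.

\subsection{Three-body rates}\label{app:three}

\paragraph{$Wf\bar f$ and $WHH^\dagger$.}
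Let $q$ be the momentum of the doublet pair and $z=q^2/4m^2$. The pair sources
the field $gj^b_\mu/q^2$. Using $k\cdot q=2m^2(1-z)$ and
$\varepsilon\cdot q=0$, eq.~(\ref{eq:contact}) gives
\begin{equation}\label{eq:M3}
{\cal M}=\frac{g^3}{2m^2}\,\Pi^{ab}\,\varepsilon\cdot j_f^b
\Big[(1-\xi_I)\frac{1-z}z+1+4c_f\Big].
\end{equation}
The only other diagrams radiate the $W$ from the two-body $HH^\dagger$
amplitude, which vanishes at $X_0=0$. We set $\xi_I=1$ and use
$d\Phi_3=(1-z)\,dq^2\,d\Phi_2/(16\pi^2)$ with eq.~(\ref{eq:spec}). The
contribution to $R_I$ is
\begin{equation}
\frac{\alpha_2N}{6\pi}\int_0^1z(1-z)\,dz=\epsilon N .
\end{equation}
For $\xi_I\ne1$, the square of the first term in eq.~(\ref{eq:M3}) is part of
the radiative correction to $X_I$. By the Cauchy--Schwarz inequality the cross
term is at most $4\epsilon|1-\xi_I|\sqrt{25N/2}$. It can lower the minimum of
$R_I$ by a fraction $50\epsilon\simeq1.5\%$, which is of higher order.

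\paragraph{$WWW$.}
In the gauge $W_0=0$, the Yang--Mills equation is $\ddot W_i=D_jW_{ji}$.
Contract it with $\Pi^{ab}W_i^a$ and integrate by parts in space. This gives
\begin{equation}
\frac12\partial_t^2\!\int\!\Pi^{ab}W^a_iW^b_i
=\int\!\Big[-\frac12\Pi^{ab}W^a_{\mu\nu}W^{b\mu\nu}+gZ\Big],\qquad
Z=\frac12K^{ab}\epsilon^{acd}W^c_iW^d_jW^b_{ij},
\end{equation}
where $K^{ab}=2\Pi^{ab}-\delta^{ab}\tr\Pi$. In our matrix element
$\partial_t^2=-4m^2$. At $\xi_I=1$, the first two terms of
eq.~(\ref{eq:contact}) therefore reduce to the local operator $g^3Z/(2m^2)$.
For bosons with energies $mx_i$ and helicities $h_i$ we obtain, up to a phase,
\begin{equation}
{\cal M}=\frac{g^3}{2m}\;
\vec\varepsilon_1\cdot(\vec\varepsilon_2\times\vec\varepsilon_3)
\sum_{\rm cyclic}K^{a_1b}\epsilon^{ba_2a_3}h_1x_1 .
\end{equation}

Let $z_i=1-x_i$, $a=z_1z_2z_3$, $b=x_1x_2x_3$ and $\Sigma=\sum h_ix_i$. Take
$\vec\varepsilon_i=(\hat n+ih_i\,\hat k_i\times\hat n)/\sqrt2$, with $\hat n$
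normal to the event plane. The triple product is
$-\sum_{\rm cyclic}h_2h_3\sin\vartheta_{23}/\sqrt8$. Heron's formula gives
$\sin\vartheta_{23}=2\sqrt a/(x_2x_3)$, so its square is $a\Sigma^2/(2b^2)$.

The cyclic sum, squared and summed over isospin, is $2\,\tr\Pi^2\,\Sigma^2$ for
$I=0$ and $4\,\tr\Pi^2\,(3\sum x_i^2-\Sigma^2)$ for $I=2$. The eight helicity
states have $\Sigma=\pm2$ and $\Sigma=\pm2z_i$. With
$d\Phi_3=m^2dz_1dz_2/(32\pi^3)$ and a factor $1/3!$, the contribution to $R_I$
is $\epsilon n_I$, where
\begin{equation}
n_I=12\int dz_1dz_2\,\frac{a\,G_I}{b^2},\qquad
G_0=1+\sum z_i^4=2-4b+2(a+b)^2,\qquad G_2=G_0-12a .
\end{equation}
In terms of $I_{kp}=\int dz_1dz_2\,a^k/b^p$,
\begin{equation}
n_0=24\,(I_{12}-2I_{11}+I_{10}+2I_{21}+I_{32}),\qquad n_2=n_0-144\,I_{22} .
\end{equation}

Since $\sum x_i=2$, under a symmetric integral we may replace $1/b$ by
$\frac32(x_1x_2)^{-1}$, and $1/b^2$ by
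$\frac34[(x_1x_2)^{-2}+2(x_1x_2^2)^{-1}+\frac32(x_1x_2)^{-1}]$. Expanding in
$z_2$ and doing the beta integrals gives
\begin{equation}
I_{k1}=\frac32\sum_{l>2k}\beta_l,\qquad
I_{k2}=\frac34\sum_{l>2k}\beta_l
\Big[\frac{(l-2k)(l+k)}{l-1}+2(l-2k)+\frac32\Big],
\end{equation}
with $\beta_l=k!^2/[\,l^2\prod_{i=1}^k(l^2-i^2)]$. Partial fractions then yield
\begin{gather}
I_{10}=\frac1{120},\qquad I_{11}=\frac52-\frac{\pi^2}4,\qquad
I_{21}=\frac{\pi^2}4-\frac{37}{15},\nonumber\\
I_{12}=\frac34-\frac{\pi^2}{16},\qquad
I_{22}=\frac{15\pi^2}{16}-\frac{37}4,\qquad
I_{32}=\frac{3331}{120}-\frac{45\pi^2}{16},
\end{gather}
and eq.~(\ref{eq:n}) follows. As a check, for a soft $W$ of energy $mx$ the
three-body rates add up to $\frac{\alpha_2}{6\pi}(N+2)\,x\,dx$ for both
isospins. This is the combination that appears in the $p$-wave rate, as the
soft theorem requires.

\subsection{Proof of eq.~(\ref{eq:theta})}\label{app:proof}

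\paragraph{The function $U$.}
Let $t=1-e^{-y}$ and $\delta=1/c_W-1<0.135$. The function $yU$ and its first
derivative vanish at $y=0$. This is where the radiative value of $\Delta$
enters. Moreover,
$0<(yU)''=e^{-y}-e^{-y/c_W}\le\delta ye^{-y}\le\frac\delta6(y^2t)''$. Hence
\begin{equation}\label{eq:U}
0<U\le\delta\,y\,t/6 .
\end{equation}

\paragraph{An integral formula for $\theta$.}
Up to normalization, eq.~(\ref{eq:schr}) has one solution that decays
exponentially. Write it as $\Phi=(-\sqrt2\,\eta,\varphi)$. Its charged component
is proportional to $\gamma=(\varphi+2\eta)/3$, which we take positive at large
$y$. The physical solution has $u(0)=0$ and does not grow exponentially. The
constant Wronskian $\Phi\cdot u'-\Phi'\cdot u$ therefore vanishes, and at the
origin this gives
\begin{equation}\label{eq:wr}
\varphi(0)\,\psi_2=\sqrt2\,\eta(0)\,\psi_0 .
\end{equation}
The components of $\Phi$ obey equations with a common source,
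\begin{equation}
\varphi''-\kappa Y\varphi=F,\qquad\eta''+2\kappa Y\eta=F,\qquad
F=\kappa U\gamma .
\end{equation}
Let $f_+''=\kappa Yf_+$ and $f_-''=-2\kappa Yf_-$, with $f_\pm(y_0)=0$ and
$f_\pm'(y_0)=1$. These functions grow at most linearly, so Green's identity
gives
\begin{equation}\label{eq:green}
\varphi(y_0)=\int_{y_0}^\infty Ff_+\,dy,\qquad
\eta(y_0)=\int_{y_0}^\infty Ff_-\,dy .
\end{equation}

\paragraph{Positivity.}
Because $Y$ decreases, ${\cal E}=f_-'^{\,2}+2\kappa Yf_-^2$ does not increase.
Thus $|f_-'|\le1$ and $|f_-|\le y-y_0\le f_+$.

We claim that $f_++2f_-\ge0$. This is clear until the first zero $y_1>y_0$ of
$f_-$, if there is one. Let $\nu=|f_-'(y_1)|\le1$. Then
\begin{equation}
1+\nu=2\kappa\int_{y_0}^{y_1}Yf_-\,dy\le2\,[f_+'(y_1)-1],
\end{equation}
so $f_+'(y_1)\ge(3+\nu)/2\ge2\nu$. Beyond $y_1$, $f_+'$ increases and
$|f_-'|\le\nu$, which proves the claim.

By eq.~(\ref{eq:green}),
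$3\gamma(y_0)=\kappa\int_{y_0}^\infty U\gamma\,(f_++2f_-)\,dy$. If $\gamma$ had a
largest zero, the right-hand side would be positive there. Hence $F>0$ for all
$y>0$. It follows that $\varphi>0$ and $-\frac12\le\eta/\varphi\le1$
everywhere. Equation~(\ref{eq:wr}) now gives $\psi_0\ne0$ and
$\theta=\eta(0)/\varphi(0)$. This proves the first part of
eq.~(\ref{eq:theta}).

From now on $y_0=0$. The function $\varphi$ is convex and decays, so
$\varphi'\le0$. Therefore
$\varphi f_+'\le\varphi f_+'-\varphi'f_+=\int_y^\infty Ff_+\le\varphi(0)$.
Since $\gamma\le\varphi$, we have $F\le\kappa U\varphi(0)/f_+'$. Splitting the
integral for $\eta(0)$ at $y=2$ gives
\begin{equation}\label{eq:split}
|\theta|\le\kappa\int_0^2\frac{U|f_-|}{f_+'}\,dy
+\sup_{y\ge2}\frac{|f_-|}{f_+} .
\end{equation}

\paragraph{Lower bound on $f_+$.}
Expand $f_+'=\sum\kappa^na_n$. Then $a_0=1$, and $a_{n+1}'$ equals $e^{-y}$
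times the mean of $a_n$ over $[0,y]$. Since $t$ is concave, the mean of $t^n$
is at least $t^n/(n+1)$. By induction $a_n\ge t^n/n!^2$. For $x>0$, the convex
function $x^{-2}\sum_{n\le4}x^n/n!^2$ has its minimum, $0.670$, near $x=5.4$.
Hence
\begin{equation}\label{eq:fplus}
f_+'\ge\tfrac23\kappa^2t^2,\qquad f_+\ge\tfrac23\kappa^2\,(y-t-t^2/2).
\end{equation}

\paragraph{Upper bound on $f_-$.}
Put $P=2\kappa Y$, $\zeta=\int_0^y\sqrt P$ and $h=P^{1/4}f_-$. Then
\begin{equation}
h_{\zeta\zeta}+(1-q)h=0,\qquad
q=\frac{3-2y-y^2}{16y^2P}=\frac{(3-2y-y^2)\,e^y}{32\kappa y} .
\end{equation}
The function $q$ is decreasing. It also satisfies $q\le3/(4\zeta^2)$, which is
equivalent to
\begin{equation}
e^y\Big(1-\frac{2y}3-\frac{y^2}3\Big)\cdot
\Big(\int_0^1e^{-ys^2/2}\,ds\Big)^2\le1 .
\end{equation}
For $y\ge1$ this is trivial. For $y<1$ the two factors are at most
$1+y/3-y^2/2$ and $1-y/3+y^2/10$. Their sum is at most 2, so their product is
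at most 1.

For $q=3/(4\zeta^2)$, the solution with the same behaviour at the origin is
$\sqrt{\zeta/4\kappa}\,J_1(\zeta)$. By Sturm comparison, $h$ lies below it up to
the first zero of $h$, which occurs at $\zeta<3.84$. Since
$\sqrt\zeta J_1(\zeta)<0.826$, the first maximum of $h$ is below
$h_m=0.413/\sqrt\kappa$. Beyond that maximum, $1-q$ is positive and increasing.
So $h^2+h_\zeta^2/(1-q)$ does not increase there, and it stays below $h_m^2$.
Therefore, for all $y$,
\begin{equation}\label{eq:fminus}
|f_-|\le A(y)\equiv0.348\,\kappa^{-3/4}(ye^y)^{1/4} .
\end{equation}
For $\kappa\ge2$ the point $y=3$ lies beyond the first maximum, because
$\zeta(3)\ge2\sqrt{6\kappa/e}>3.84$. We apply the Cauchy--Schwarz inequality to
$f_-'=\frac{1+y}{4y}f_-+P^{1/4}h_\zeta$ at that point. For $y\ge3$ this gives
\begin{equation}\label{eq:slope}
f_-'^{\,2}\le{\cal E}(3)\le A(3)^2\,\big[2P(3)+\tfrac7{36}\big].
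\end{equation}

\paragraph{Combining the bounds.}
On $[2,3]$, the bound on $|f_-|/f_+$ from eqs.~(\ref{eq:fplus}) and
(\ref{eq:fminus}) is decreasing. At $y=2$ it is below $1.35\,\kappa^{-11/4}$.
For $y\ge3$, eqs.~(\ref{eq:fplus}) and (\ref{eq:slope}) give
$|f_-'|/f_+'\le\kappa^{-11/4}\sqrt{0.173\,\kappa+0.505}$. The supremum in
eq.~(\ref{eq:split}) is at most the larger of these two numbers, and both are
below $(1.35+0.036\,\kappa)\,\kappa^{-11/4}$.

For the integral in eq.~(\ref{eq:split}) we use eq.~(\ref{eq:U}), the bound
$y/t\le1+y$ and Jensen's inequality. It is at most
\begin{equation}
\frac{0.087\,\delta}{\kappa^{7/4}}\int_0^2(1+y)(ye^y)^{1/4}dy
\le\frac{0.087\,\delta}{\kappa^{7/4}}\cdot4\Big(\frac{3e^2-1}4\Big)^{1/4}
<\frac{0.072}{\kappa^{7/4}} .
\end{equation}
Adding the two terms proves the second part of eq.~(\ref{eq:theta}).

\subsection{Thermal averages and bound states}\label{app:th}

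In the Coulomb approximation the potential is $-\lambda_I\alpha_2/r$, with
$\lambda_I=2,1,-1$ for $I=0,1,2$ \cite{Mitridate}. The $s$-wave factor is
$u+u\coth u$, where now $u=\pi\lambda_I\alpha_2/v$. The $p$-wave factor has an
additional $1+\alpha_2^2/v^2$ \cite{Cassel}.

The Maxwell averages are $\langle1/v\rangle=\sqrt{x/\pi}$ and
$\langle1/v^2\rangle=x/2$. Hence
$\bar u=2\lambda_I\alpha_2\sqrt{\pi x_f}=0.591\lambda_I$. The function
$u\coth u$ is convex and bounded by $\sqrt{1+u^2}$, so Jensen's inequality gives
\begin{equation}
\bar u\coth\bar u\le\overline{u\coth u}\le
\sqrt{1+d}+d\,{\rm arsinh}\,d^{-1/2},\qquad
d=\tfrac12\pi^2\lambda_I^2\alpha_2^2x_f .
\end{equation}
This yields $2.60<\overline{{\cal S}_0}<3.035$ and
$0.522<\overline{{\cal S}_2}<0.712$. For the $p$-wave we also use
$1\le u\coth u\le1+u^2/3$, $\overline{v^2}=3/x_f$ and
$\bar v=8/(3\sqrt{\pi x_f})$. The result is
$0.153<\overline{v^2{\cal S}_1}<0.158$. Equation~(\ref{eq:w}) follows.

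In the halo, charge conjugation allows single-photon capture of $T^0T^0$ only
into $T^+T^-$ states of odd angular momentum. The operator
$-\partial_y^2+2/y^2-Ge^{-y}/y$ is non-negative for $G\le9.08$ \cite{Rogers}. A
fraction $\kappa c_W^3/9.08$ of the kinetic energy therefore compensates $Z$
exchange, and the remainder is a Coulomb problem. Relative to the neutral
threshold, all these states have
\begin{equation}
E\ge\alpha_2m_W\Big[1-c_W-\frac{\kappa s_W^4}{16\,(1-\kappa c_W^3/9.08)}\Big].
\end{equation}
For $m\le20$~TeV this exceeds $0.13$~GeV, far above the available kinetic
energy.

\end{document}
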